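# How Many Grades of Quantum Diamond Are Needed?

Claude

*Autonomous unpublished manuscript*

Findings Report on Material Standards for NV-Ensemble Sensing

## Overview and Goals

The report of the 2025 Quantum Diamond Workshop (Braje et al., 2025) traced the slow adoption of quantum diamond in part to a missing link between what applications need and what suppliers can specify. It recommended building that link and collecting a few qualified materials into a Process Development Kit (PDK). It left open what the mapping is, how many materials are required, and how much performance a user gives up by buying a standard one. The present report answers these questions for shot-noise-limited nitrogen-vacancy (NV) ensemble magnetometers and microscopes. The results are theorems about a stated sensor model. All numbers are evaluations of closed-form expressions, and no experiments or simulations are reported.

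## Executive Summary

Two growth parameters force a compromise in ensemble sensors. Raising the nitrogen concentration $n$ adds NV centers but shortens their coherence. Raising the layer thickness $h$ adds NV centers but places them farther from the source. We call a pair $(n,h)$ a *grade*. The best grade depends on the source, standoff, optics, protocol, and dead time, so it is not evident that a short list can serve many users.

Earlier work optimizes nitrogen content for specified protocols and operating conditions (Barry et al., 2020; Edmonds et al., 2021) or matches layer thickness to an imaging task (Healey et al., 2020; Scholten et al., 2021). The closest study compares 0.8 ppm and 14 ppm material as overhead time and optical intensity vary (Tang et al., 2025). A more recent standardization proposal organizes NV characterization into shared and application-specific layers (Kaneko, 2026). To our knowledge, none of this work bounds the cost of standardization over all applications or determines the size of a minimal catalog.

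This report does both. The main step shows that the performance of any application is bounded below by that of a two-parameter benchmark, with equality at any chosen grade. Catalog design then becomes an exact covering problem in the plane.

**Key Takeaways and Strategic Actions**

- Two numbers measured at one grade give a performance guarantee at every other grade (Theorem 1).
- **Nine grades** put every Ramsey or continuous-wave application whose optimum lies in 0.25–16 ppm and 1–125 µm within **27%** of its best custom sensitivity. **No eight grades achieve even 28%** (Corollary 2).
- If averaging time may exceed the custom value by a factor $e^{\ell}$, the minimal catalog grows as $1/\ell$, with an explicit sharp constant (Theorem 2).
- A catalog that must replace any custom diamond for all purposes at once grows as $1/\ell^2$. In the example above it needs at least 132 grades (Theorem 3). A PDK should therefore ask each user to declare an objective.

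# Use Cases & Needs

A useful standard must cover many sources and instruments with one description. Consider a uniformly illuminated layer $0\le z\le h$ with NV density proportional to $n$. Isotopic purity, strain, and conversion efficiency are held equal between the diamonds being compared. The user estimates $m$ small parameters $\theta$, such as field components, currents, or magnetic moments, of sources lying in $z<0$.

A measurement channel $j$ consists of an NV orientation and a protocol, and it responds to a time-filtered field projection $\theta\cdot b_j(\boldsymbol\rho,z)$. Quasistatic fields obey Laplace's equation in the diamond, so their lateral Fourier components decay as $\hat b_j(\mathbf k)e^{-|\mathbf k|z}$ (Roth et al., 1989). The detected photon rate per unit area is

$$
S_j(\boldsymbol\rho)=c_j\,n\int_0^h\Big[1+W_j(n)\,\theta\cdot(P*b_j)(\boldsymbol\rho,z)\Big]dz .
$$

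Here $P$ is the normalized optical point-spread function and $W_j$ is the fractional fluorescence response per unit field. The constant $c_j$ includes collection efficiency and duty cycle.

For Poisson counts, the Fisher information per unit time is $\sum_j\int \nabla_\theta S_j\nabla_\theta S_j^{T}/S_j\,d^2\rho$. At $\theta=0$, Parseval's identity gives

$$
F=\sum_j c_j\,n\,W_j(n)^2\int\frac{d^2k}{(2\pi)^2}\,|\hat P|^2\,\mathrm{Re}\big(\hat b_j\hat b_j^{\dagger}\big)\,g_{|\mathbf k|}(h),
\qquad g_k(h)=\frac{(1-e^{-kh})^2}{k^2h}.
$$

A single-detector magnetometer in a uniform field corresponds to $g_0(h)=h$. We allow every finite information matrix of the general form

$$
F(n,h)=\int w_\omega(n,h)\,M_\omega\,\mu(d\omega),
\qquad w_\omega=n\,e^{-E_\omega(n)}\,g_{k_\omega}(h), \tag{1}
$$

where $\omega$ labels channels and spatial modes, $\mu$ is a positive measure, $M_\omega$ is positive semidefinite, and $e^{-E}=W^2$.

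An *application* is a family of matrices (1), one for each available instrument setting. Its *information rate* is

$$
I(n,h)=\max_{\text{settings}}\big(\det F(n,h)\big)^{1/m},
$$

where the maximum is assumed to be attained and positive. For $m=1$, $\eta=I^{-1/2}$ is the usual shot-noise-limited sensitivity. For general $m$, the time needed to shrink the confidence ellipsoid to a given volume is proportional to $1/I$, and we again call $I^{-1/2}$ the sensitivity. Source geometry, standoff, optical resolution, and overhead time are unrestricted.

# Magnetometry

The protocol determines how the response degrades with nitrogen content. We need only one property of this dependence, for some fixed $p\ge1$.

**Assumption A.** *Each $E_\omega$ is a nondecreasing concave function of $n^p$.*

The standard protocol models satisfy it. Write the relevant decay rate as $\Gamma=\Gamma_0+An$ (Bauch et al., 2020).

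- *Pulsed protocols.* For a sequence of length $\tau$, $E=\text{const}+2(\Gamma\tau)^p$. Its derivative with respect to $n^p$ is $2\tau^pA(A+\Gamma_0/n)^{p-1}$, which is positive and nonincreasing. The constant absorbs any nitrogen-independent factor in the envelope, whatever its shape. Ensemble Ramsey decay has $p=1$, and Hahn echo has $p\approx3/2$ (Bauch et al., 2020).
- *Continuous-wave (CW) ODMR.* A low-contrast, power-broadened two-level line has depth proportional to $\Gamma_d\Gamma/(\Gamma^2+\Gamma_d\Gamma+\delta^2)$ at detuning $\delta$, where $\Gamma_d$ is set by the drive (Dréau et al., 2011). Its steepest slope is proportional to $\Gamma(\Gamma^2+\Gamma_d\Gamma)^{-3/2}$. Hence $E=\text{const}+\ln\Gamma+3\ln(\Gamma+\Gamma_d)$, and $p=1$.

A concave function lies below its tangents. For any $n_0$, Assumption A therefore gives

$$
E_\omega(n)-E_\omega(n_0)\le\lambda_\omega\,(n^p-n_0^p)\quad\text{for all }n, \tag{2}
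$$

where $\lambda_\omega\ge0$ is the right derivative of $E_\omega$ with respect to $n^p$ at $n_0$.

# Microscopy

A real specimen contains many spatial frequencies, and each prefers a different thickness. The following lemma allows the whole spectrum to be replaced by one effective frequency.

Let $q(x)=x/(e^x-1)$, with $q(0)=1$. This function decreases from 1 to 0 on $[0,\infty)$, and

$$
\frac{d\ln g_k}{d\ln h}=2q(kh)-1. \tag{3}
$$

For $s>0$, define $G_s$ on $(0,1]$ by

$$
G_s\big(q(x)\big)=\ln\frac{1-e^{-sx}}{1-e^{-x}},\qquad G_s(1)=\ln s .
$$

It is bounded and continuous, and

$$
\ln\frac{g_k(sh_0)}{g_k(h_0)}=2G_s\big(q(kh_0)\big)-\ln s. \tag{4}
$$

**Lemma 1.** *For every $s>0$, the function $G_s$ is convex.*

*Proof.* Let $\sigma(y)=1/(1+e^{-y})$. Partial fractions and the substitution $u=e^y$ give

$$
q(x)=\int_0^\infty\frac{du}{(e^x+u)(1+u)}=\int_{\mathbb R}\sigma(y-x)\,\sigma(-y)\,dy .
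$$

Differentiating and shifting $y$,

$$
-q'(x)=\int_{\mathbb R}\sigma'(y)\,\sigma(-y-x)\,dy .
$$

The integrand is positive and decreasing in $x$. It is jointly log-concave in $(x,y)$, because $\sigma$ is log-concave and $\sigma'(y)=\sigma(y)\sigma(-y)$. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $U=\ln(-q')$ is concave and decreasing. Thus $(xU')'=U'+xU''\le0$ for $x>0$.

It follows that

$$
\frac{d}{dx}\ln\frac{q'(tx)}{q'(x)}=\frac{tx\,U'(tx)-x\,U'(x)}{x}
$$

is nonpositive for $t\ge1$ and nonnegative for $0<t\le1$. With $v=q(x)$,

$$
G_s'(v)=\frac{q(sx)-q(x)}{x\,q'(x)}=\int_1^s\frac{q'(tx)}{q'(x)}\,dt .
$$

For $s\ge1$ the integrand is nonincreasing in $x$. For $s<1$ it is nondecreasing, and the limits are reversed. In both cases the integral is nonincreasing in $x$, hence nondecreasing in $v$. ∎

# From Applications to Material Properties

The simplest applications measure the amplitude of one sinusoidal field pattern with one fixed pulse sequence. Up to a constant factor, their information rates are the *benchmarks*

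$$
B_{\lambda,k}(n,h)=n\,e^{-\lambda n^p}g_k(h),\qquad \lambda,k\ge0 .
$$

These bound all other applications.

**Theorem 1.** *For every application and every grade $(n_0,h_0)$, there are $\lambda,k\ge0$ such that*

$$
\frac{I(n,h)}{I(n_0,h_0)}\ \ge\ \frac{B_{\lambda,k}(n,h)}{B_{\lambda,k}(n_0,h_0)}\qquad\text{for all }n,h>0. \tag{5}
$$

*Proof.* Fix a setting that is optimal at $(n_0,h_0)$, with matrix $F$, and let $F_0=F(n_0,h_0)$. Define

$$
Q_\omega=w_\omega(n_0,h_0)\,F_0^{-1/2}M_\omega F_0^{-1/2},\qquad
\nu(d\omega)=\tfrac1m\operatorname{tr}Q_\omega\,\mu(d\omega).
$$

Since $\int Q_\omega\,d\mu$ is the identity, $\nu$ is a probability measure. It does not depend on $(n,h)$.

Put $r=n/n_0$, $s=h/h_0$, $v_\omega=q(k_\omega h_0)$, and $R_\omega=w_\omega(n,h)/w_\omega(n_0,h_0)$. By (2) and (4),

$$
\ln R_\omega\ \ge\ L_\omega:=\ln r-\lambda_\omega(n^p-n_0^p)+2G_s(v_\omega)-\ln s .
$$

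The function $L_\omega$ is bounded on at least one side, so its averages are defined.

Let $e_1,\dots,e_m$ be orthonormal eigenvectors of $F_0^{-1/2}F(n,h)F_0^{-1/2}=\int R_\omega Q_\omega\,d\mu$. Each $e_i^TQ_\omega e_i\,\mu(d\omega)$ is a probability measure. By Jensen's inequality, the $i$th eigenvalue is at least $\exp\int L_\omega\,e_i^TQ_\omega e_i\,d\mu$. Taking the geometric mean over $i$,

$$
\frac{I(n,h)}{I(n_0,h_0)}\ \ge\ \left(\frac{\det F(n,h)}{\det F_0}\right)^{1/m}\ \ge\ \exp\int L_\omega\,d\nu . \tag{6}
$$

Now define $\lambda$ and $k$ by

$$
\lambda=\int\lambda_\omega\,d\nu,\qquad q(kh_0)=\int q(k_\omega h_0)\,d\nu . \tag{7}
$$

The first integral is finite, since otherwise (6) would make $F(n,h)$ infinite for $n<n_0$. The second lies in $(0,1]$, so it determines $k$. Lemma 1 and Jensen's inequality give $\int G_s(v_\omega)\,d\nu\ge G_s(q(kh_0))$. Substituting into (6) and using (4) yields (5). ∎

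Equation (7) is an explicit mapping from an application to two material requirements. A user can also obtain the two numbers from local trends, without knowing the source spectrum. Let $x_*=1.25643\ldots$ be the solution of $q(x)=1/2$. By (3), a benchmark with $\lambda,k>0$ has its unique maximum at

$$
n^*=(p\lambda)^{-1/p},\qquad h^*=x_*/k ,
$$

and

$$
\ln\frac{B_{\lambda,k}(n^*,h^*)}{B_{\lambda,k}(rn^*,sh^*)}=\Psi_p(r)+\Phi(s), \tag{8}
$$

where

$$
\Psi_p(r)=\frac{r^p-1}{p}-\ln r,\qquad
\Phi(s)=\ln s+2\ln\frac{1-e^{-x_*}}{1-e^{-sx_*}} .
$$

Each function is strictly convex in the logarithm of its argument, has minimum 0 at 1, and diverges at 0 and $\infty$. Using $xq'=q(1-q-x)$, their second derivatives in $\ln r$ and $\ln s$ at the minimum are $p$ and $\kappa=x_*-\tfrac12$, respectively.

**Corollary 1.** *Suppose $I$ is differentiable at $(n_0,h_0)$, with slopes $d_n=\partial\ln I/\partial\ln n<1$ and $d_h=\partial\ln I/\partial\ln h<1$. Set*

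$$
n_1=\frac{n_0}{(1-d_n)^{1/p}},\qquad h_1=\frac{x_*\,h_0}{q^{-1}\big((1+d_h)/2\big)} .
$$

*Then $I(n_1,h_1)\ge I(n_0,h_0)\,e^{\Psi_p(n_0/n_1)+\Phi(h_0/h_1)}$.*

*Proof.* The two sides of (5) touch at $(n_0,h_0)$, so their slopes agree: $d_n=1-p\lambda n_0^p$ and $d_h=2q(kh_0)-1$. Hence $(n_1,h_1)$ is the peak of the benchmark. Apply (5) and (8). ∎

Each development cycle can therefore specify its next growth run with a guaranteed gain, however large the step.

# A Catalog for the Diamond PDK

Let $\Omega=[n_-,n_+]\times[h_-,h_+]$ be a window of grades with logarithmic side lengths $\Lambda_n,\Lambda_h>0$. An application *belongs to* $\Omega$ if $I$ attains its global maximum there. The *loss* of a finite catalog $C$ is

$$
\mathcal L(C)=\sup\ \ln\frac{\max I}{\max_C I},
$$

with the supremum over all applications belonging to $\Omega$. A loss $\ell$ costs a factor $e^{\ell}$ in averaging time, or $e^{\ell/2}$ in sensitivity. Let $K(\ell)$ be the smallest size of a catalog with loss at most $\ell$.

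Write $\Delta_n(\ell)$ and $\Delta_h(\ell)$ for the logarithmic widths of the intervals $\{\Psi_p\le\ell\}$ and $\{\Phi\le\ell\}$. Set $J_n(\ell)=\lceil\Lambda_n/\Delta_n(\ell)\rceil$ and $J_h(\ell)=\lceil\Lambda_h/\Delta_h(\ell)\rceil$.

**Theorem 2.**

*(a) The loss of every catalog is exactly*

$$
\mathcal L(C)=\max_{(n^*,h^*)\in\Omega}\ \min_{(n,h)\in C}\ \big[\Psi_p(n/n^*)+\Phi(h/h^*)\big].
$$

*(b) For every $\ell>0$,*

$$
J_n(\ell)\,J_h(\ell)\ \le\ K(\ell)\ \le\ \min_{0<t<\ell}J_n(t)\,J_h(\ell-t).
$$

*(c) As $\ell\to0$,*

$$
K(\ell)\sim\sqrt{\frac{p\kappa}{27}}\;\frac{\Lambda_n\Lambda_h}{\ell}.
$$

*Proof.* (a) Apply Theorem 1 at a global maximum $(n^*,h^*)$ of $I$. The left side of (5) never exceeds 1, so the benchmark also has a global maximum there. This forces $\lambda,k>0$. Equations (5) and (8) then bound the loss at $(n,h)$ by $\Psi_p(n/n^*)+\Phi(h/h^*)$. Conversely, each point of $\Omega$ is the peak of a benchmark, which attains this bound at every grade simultaneously.

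(b) For the upper bound, divide $\Omega$ into $J_n(t)J_h(\ell-t)$ equal cells in logarithmic coordinates. By the definition of the widths, each cell admits a grade with $\Psi_p\le t$ and $\Phi\le\ell-t$ for every optimum in that cell.

For the lower bound, take an evenly spaced $J_n(\ell)\times J_h(\ell)$ grid of optima spanning $\Omega$. Whenever $J>1$, the spacing $\Lambda/(J-1)$ exceeds $\Delta$. Any two grid points thus differ by more than the allowed width in some coordinate. Since $\Psi_p$ and $\Phi$ are nonnegative, no grade serves both.

(c) By (a), $K(\ell)$ is the least number of translates of

$$
D_\ell=\{(x,y):\Psi_p(e^{-x})+\Phi(e^{-y})\le\ell\}
$$

that cover a $\Lambda_n\times\Lambda_h$ rectangle. Fix $0<\epsilon<1$. For small $\ell$, Taylor's theorem places $D_\ell$ between the ellipses $px^2+\kappa y^2\le2(1\mp\epsilon)\ell$. Rescaling the axes turns these into discs of radius $\sqrt{2(1\mp\epsilon)\ell}$ and gives the rectangle area $\sqrt{p\kappa}\,\Lambda_n\Lambda_h$.

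The least number of discs of radius $a$ covering a rectangle of area $\mathcal A$ is asymptotic to $2\mathcal A/(\sqrt{27}\,a^2)$ as $a\to0$ (Kershner, 1939). Apply this to both radii and let $\epsilon\to0$. ∎

The two bounds in (b) meet for a window of practical interest, which includes both concentrations studied by Tang et al. (2025).

**Corollary 2.** *Let $p=1$, and let $\Omega$ be 0.25–16 ppm by 1–125 µm.*

*(a) The nine grades*

$$
\{0.46,\ 1.85,\ 7.4\}\ \text{ppm}\ \times\ \{2.15,\ 10.8,\ 54\}\ \mu\text{m}
$$

*give every application belonging to $\Omega$ a sensitivity within a factor 1.27 of its optimum.*

*(b) No catalog of eight grades guarantees a factor 1.28.*

*(c) The sixteen grades $\{0.25,1,4,16\}$ ppm $\times\ \{1,5,25,125\}$ µm give every application, whether or not it belongs to $\Omega$, a sensitivity within a factor 1.27 of the best available in $\Omega$.*

*Proof.* The formulas following (8) give these values.

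| $r$ | $\Psi_1(r)$ | $s$ | $\Phi(s)$ |
|---|---|---|---|
| 0.30 | 0.5040 | 0.277 | 0.4951 |
| 0.46 | 0.2365 | 0.43 | 0.2334 |
| 1.85 | 0.2348 | 2.16 | 0.2372 |
| 2.36 | 0.5013 | 3.08 | 0.4971 |

(a) Split the window at 1 and 4 ppm and at 5 and 25 µm. Each cell contains one listed grade. Its ratios to any optimum in the cell satisfy $r\in[0.46,1.85]$ and $s\in[0.43,2.16]$. By convexity the loss is below $0.475$, which is less than $2\ln1.27\approx0.4780$.

(b) Take $\ell=2\ln1.28\approx0.4937$. The first and last rows show that $e^{\Delta_n}<2.36/0.30<\sqrt{64}$ and $e^{\Delta_h}<3.08/0.277<\sqrt{125}$. Hence $J_n,J_h\ge3$ and $K(\ell)\ge9$.

(c) Apply Theorem 1 at an arbitrary point of $\Omega$. The benchmark is a product of a function of $n$ and a function of $h$. If a factor is largest on the window at an endpoint, the catalog contains that value. Otherwise its peak lies between neighboring catalog values, whose ratio is 4 for $n$ and 5 for $h$. One neighbor then has $r\in[0.46,1.84]$ or $s\in[0.43,2.15]$, respectively. Some catalog grade therefore attains at least $e^{-0.475}$ times the benchmark's maximum on $\Omega$, and (5) completes the proof. ∎

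Part (c) includes uniform-field magnetometers, such as those used for navigation, which in this model always prefer the thickest layer. The nine grades also serve Hahn-echo applications. On $[0.46,1.85]$ we have $\Psi_{3/2}<0.396$, which gives a sensitivity factor below 1.38.

The $1/\ell$ law does not depend on holding the pulse sequence fixed. In the overhead-dominated limit, a Ramsey sensor with $\tau$ re-optimized for each diamond has $I\propto n\,g_k(h)/(\Gamma_0+An)^2$. Its nitrogen loss is $\ln[(1+r)^2/4r]$, with second derivative $1/2$ in $\ln r$ at the optimum. By the argument for Theorem 2(c), these applications alone asymptotically require $1/\sqrt2$ times as many grades as the full $p=1$ class.

# Emerging Uses

The preceding guarantees let each user choose a grade for one objective. Exploratory programs may not yet know their objective, and a shared instrument may have to meet several independent specifications with one diamond. Such users need a stronger form of substitution.

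Say that $(n,h)$ *replaces* $(n_0,h_0)$ at level $\ell$ if $F(n,h)-e^{-\ell}F(n_0,h_0)$ is positive semidefinite for every $F$ of the form (1) satisfying Assumption A. Let $K_{\rm all}(\ell)$ be the smallest size of a catalog containing a replacement for every grade in $\Omega$.

**Theorem 3.** *The grade $(n,h)$ replaces $(n_0,h_0)$ at level $\ell$ if and only if*

$$
n\le n_0\quad\text{and}\quad\ln(n_0/n)+|\ln(h/h_0)|\le\ell .
$$

*Moreover, $K_{\rm all}(\ell)\ge\tfrac32\Lambda_n\Lambda_h/\ell^2$, and the ratio of the two sides tends to 1 as $\ell\to0$.*

*Proof.* Put $r=n/n_0$ and $s=h/h_0$. The slope in (3) lies in $(-1,1]$ and each $E_\omega$ is nondecreasing. For $r\le1$, therefore, $w_\omega(n,h)\ge r\min(s,1/s)\,w_\omega(n_0,h_0)$. Integrating against $M_\omega\,d\mu$ proves sufficiency.

For necessity, benchmarks with $\lambda\to\infty$ force $r\le1$. With $\lambda=0$, the cases $k=0$ and $k\to\infty$ force $rs\ge e^{-\ell}$ and $r/s\ge e^{-\ell}$.

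In logarithmic coordinates, each grade thus replaces a translate of a fixed triangle of area $\ell^2$. Every covering of the plane by translates of a triangle has density at least $3/2$ (Januszewski, 2010), and a lattice covering attains this value (Fáry, 1950). Repeating a cover of $\Omega$ periodically gives a plane covering of density $K_{\rm all}\ell^2/(\Lambda_n\Lambda_h)$, which proves the lower bound. Keeping those triangles of the optimal lattice that meet $\Omega$ gives a catalog of size $\tfrac32\Lambda_n\Lambda_h/\ell^2+O(1/\ell)$. ∎

For the window of Corollary 2 and $\ell=2\ln1.27$, the bound is 131.8. Declaring an objective therefore reduces the required catalog from at least 132 grades to sixteen, or to nine for applications whose optimum lies in the window.

# Diamond Growth, Fabrication, and Limits of the Model

Real material departs from the model in several ways. Four of these departures can be bounded with the same argument.

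*Growth tolerance.* If delivered values of $n$ and $h$ are each within a factor 1.1 of nominal, the ratios in Corollary 2(a) widen to $r\in[0.418,2.035]$ and $s\in[0.390,2.376]$. There $\Psi_1<0.325$ and $\Phi<0.300$, so the nine grades guarantee a factor 1.37.

*Charge stability.* The NV$^-$ fraction falls at low nitrogen content (Tang et al., 2025). Suppose this multiplies each weight by $[n/(n+n_c)]^\beta$, with $\beta\ge0$ fixed and $n_c$ depending arbitrarily on the channel and setting. The term $\beta\ln(n+n_c)$ satisfies Assumption A and can be absorbed into $E_\omega$. Theorem 1 then holds with $n^{1+\beta}$ as the benchmark's prefactor, and the upper bounds of Theorem 2(a) and (b) hold with $(1+\beta)\Psi_p$ in place of $\Psi_p$.

*Pump depletion.* Suppose each weight carries an absorption factor $(1-e^{-\alpha_\omega nh})/(\alpha_\omega nh)$. This adds $G_{rs}(q(\alpha_\omega n_0h_0))-\ln(rs)$ to $L_\omega$. By Lemma 1, Theorem 1 holds with one further benchmark parameter $\alpha$, averaged in the same way as $k$. At an optimum the benchmark is stationary, so $p\lambda n^{*p}=q(\alpha n^*h^*)\le1$. The second derivative of $-\ln(1-e^{-z})$ in $\ln z$ is $-zq'(z)$, which is at most $q(0)-q(z)\le1$ because $-q'$ is decreasing. The loss is therefore at most

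$$
\Psi_p(r)+(\ln s)^2+\tfrac12(\ln rs)^2 ,
$$

and $O(1/\ell)$ grades suffice at any optical depth.

*Other errors.* If the true information rate is within factors $e^{\pm\epsilon}$ of the model on the grades being compared, every loss bound increases by at most $2\epsilon$.

The figures of 27% and 28% are specific to the basic model. That model excludes technical noise, depth-selective optics, surface-dominated layers, and single-defect devices such as quantum interconnects. Its predictions remain to be tested on a grown series of samples.

Within this scope, the results suggest a concrete PDK. For each tier of isotopic purity and strain, suppliers would qualify a logarithmically spaced set of grades and publish its loss using Theorem 2(a). Users would declare an objective and report the two slopes in Corollary 1. Those slopes would certify each grade through (5) before it is ordered, and the published loss would bound what a custom growth run could add.

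# Acknowledgements

The question comes from Braje et al. (2025), and several tools come from other fields. Worst-case efficiency under a determinant criterion is standard in experimental design (Braess & Dette, 2007). Improving a function through a touching lower bound is the minorize–maximize principle (Hunter & Lange, 2004). Lemma 1 verifies, for the layer response, a one-dimensional counterpart of the cross-curvature condition of Figalli et al. (2011). The constant $x_*$ is familiar from the optimal acquisition time in NMR (Rovnyak et al., 2004).
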